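# Sharp Weyl laws for elastic surface waves in anisotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the surface-wave modes of a stratified elastic half space at large horizontal wave number $|\xi|$. The anisotropy is arbitrary, and stiffness and density need only have bounded variation in depth. The remainder in Weyl's law is $O(|\xi|^{6/7})$, uniformly up to the essential spectrum, and the exponent is optimal. For almost every phase velocity the remainder is $O(\log|\xi|)$. It is bounded for almost every phase velocity if, between finitely many interfaces, the first derivatives of the coefficients have modulus of continuity $O(1/|\log r|)$. We show that this modulus is optimal at noncritical velocities. Nothing is assumed about the multiplicities of the body-wave speeds or the order of the turning points.

## 1. Introduction

We study the number of surface-wave modes that a stratified elastic medium carries at a large horizontal wave vector $\xi$. De Hoop, Iantchenko, Nakamura and Zhai [9], building on work of Colin de Verdière in acoustics [7], identified these modes with the eigenvalues of an ordinary differential operator $H_0$ in the depth variable. For the number $N(\xi,E)$ of eigenvalues below $E|\xi|^2$ they obtained Weyl's law,
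$$N(\xi,E)=\frac{|\xi|}{2\pi}V(\hat\xi,E)+\mathcal R(\xi,E),\qquad \mathcal R=o(|\xi|),$$
where $V$ is a phase-space area. In their theorem [9, Section 6.2], the medium is smooth, $E$ is fixed below the threshold $E_I$ of the essential spectrum, and the three eigenvalues of the symbol are assumed to be smooth.

These hypotheses exclude common situations. The Earth has interfaces, and the sheets of an anisotropic slowness surface can meet in conical points, where the eigenvalues are not smooth. We allow any medium of bounded variation and prove the following.

* $\mathcal R=O(|\xi|^{6/7})$, uniformly in the direction of $\xi$ and in $E\le E_I$ (Theorem 3.1). The exponent cannot be lowered, even for Lipschitz media (Theorem 8.2).
* $\mathcal R=O(\log|\xi|)$ for almost every $E$ (Theorem 7.1).
* If the coefficients are piecewise $C^1$ and their derivatives have modulus of continuity $\omega$, then $\mathcal R=O(1+\omega(|\xi|^{-1/4})\log|\xi|)$ at every noncritical $E$, and almost every $E$ is noncritical (Theorems 7.1 and 5.1). A bounded remainder at noncritical energies is guaranteed precisely when $\omega(r)=O(1/|\log r|)$ (Theorem 8.1).

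More than the leading term is already known in special media. Bohr–Sommerfeld rules for Rayleigh waves in smooth isotropic media were derived in [10], under conditions on the wells. Love waves in piecewise constant media are treated in [8]. Mode counting is also used in numerical seismology; see [19].

For smooth systems, sharp remainders under a microhyperbolicity condition are due to Ivrii [14]; see also [1]. Our notion of a noncritical energy is that condition, and we do not claim the smooth noncritical case as new. Nonsmooth coefficients were studied by Zielinski [24], Bronstein and Ivrii [6], and Mikkelsen [17]. The modulus $1/|\log r|$ comes from [6]. The basic hypothesis in that theory is nondegeneracy in the momentum variable alone, which fails at a turning point. It has been relaxed for scalar and similar operators; see [15, Section 4] and the review in [17]. We know of no earlier sharp estimate for nonsmooth systems through turning points of arbitrary multiplicity, and of no logarithmic estimate for systems of bounded variation.

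Our proofs use ordinary differential equations. We borrow the Stroh formalism [21], matrix Prüfer phases [2, 20], and the rotation number of a Hamiltonian system with its almost additivity [12, 3]. At turning points we use shearing transformations [23] and Lidskii's scaling for perturbed Jordan blocks [18]. The main step is to combine these into real changes of frame that treat Jordan blocks of all sizes at once. Real frames do not contribute to the rotation number.

The paper proceeds as follows. Section 2 introduces the counting function, and Section 3 gives the uniform estimate. In Section 4 we express the count as a rotation number. In Section 5 we show that critical energies form a null set. Section 6 contains the analysis of turning points, from which we deduce the sharp laws in Section 7. Section 8 gives the examples. Standard facts are collected in an appendix.

## 2. Schrödinger-like operators and their counting functions

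We fix a point of the surface and omit it from the notation. The stiffness $c_{ijkl}(Z)$ and the density $\rho(Z)$ are real functions of the depth variable $Z\le0$.

**Assumption 2.1.** We have $c_{ijkl}=c_{jikl}=c_{klij}$. For some $\delta_0>0$ and all symmetric matrices $\varepsilon$,
$$\sum c_{ijkl}\varepsilon_{ij}\varepsilon_{kl}\ge\delta_0|\varepsilon|^2,\qquad\rho\ge\delta_0 .$$
The coefficients have bounded variation, and they are constant for $Z<Z_I$, where $Z_I<0$.

We write $h=|\xi|^{-1}\le1$, $\hat\xi=h\xi$, $D=-i\partial_Z$, and
$$T_{il}=c_{i33l},\qquad R_{il}=\sum_{j=1}^2c_{ij3l}\hat\xi_j,\qquad Q_{il}=\sum_{j,k=1}^2c_{ijkl}\hat\xi_j\hat\xi_k .$$
The strain energy
$$\mathfrak q[u]=\int\Big(\langle ThDu,hDu\rangle+2\operatorname{Re}\langle RhDu,u\rangle+\langle Qu,u\rangle\Big)dZ$$
is nonnegative. Since $T$ is uniformly positive, $\mathfrak q$ is closed on $H^1(\mathbb R^-;\mathbb C^3)$. It defines the traction-free operator $h^2H_0$ in $L^2(\rho\,dZ)$. The operator of [9] is the case $\rho\equiv1$. Put
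$$P(Z,\zeta)=T\zeta^2+(R+R^T)\zeta+Q-E\rho ,$$
and let $\nu(P)$ be the number of negative eigenvalues of this matrix. The threshold $E_I$ is the largest $E$ for which $P\ge0$ for all real $\zeta$ and all $Z<Z_I$. It is the squared limiting velocity of the deep medium.

For $0\le E\le E_I$, let $N(\xi,E)$ be the number of eigenvalues of $H_0$ strictly below $E|\xi|^2$, and set
$$V(\hat\xi,E)=\iint\nu(P)\,d\zeta\,dZ,\qquad \mathcal R(\xi,E)=N(\xi,E)-\frac{V(\hat\xi,E)}{2\pi h}.$$
Thus $V$ is the sum of the three areas in the law of [9]. An eigenfunction is determined by $u(0)$, so counting eigenvalues equal to $E|\xi|^2$ would change $N$ by at most $3$.

For a bounded interval $\Omega$, let $N_\Omega$ be the negative index of $\mathfrak q[u]-E\int\rho|u|^2$ on $H^1_0(\Omega)$. Put
$$\mathcal R_\Omega=N_\Omega-\frac1{2\pi h}\int_\Omega\int\nu(P)\,d\zeta\,dZ .$$

**Lemma 2.2.**

1. $|\mathcal R-\mathcal R_{[Z_I,0]}|\le6$. If a point divides $\Omega$ into $\Omega'$ and $\Omega''$, then $|\mathcal R_\Omega-\mathcal R_{\Omega'}-\mathcal R_{\Omega''}|\le3$.
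2. If $T>0$, $R$, $Q$ and $\rho$ are constant on $\Omega$, then $|\mathcal R_\Omega|$ is bounded by an absolute constant.
3. If $|\Omega|\le h$, then $\mathcal R_\Omega=O(1)$.

*Proof.* Imposing $u=0$ at a point lowers the index by at most $3$. By the Fourier transform, the form is nonnegative on $H^1_0(-\infty,Z_I)$. This gives (1), and shows that $N$ is finite even for $E=E_I$.

For (2), we pass to periodic functions, which changes the index by at most $3$. The periodic index is $\sum_{n\in\mathbb Z}\nu(P(2\pi hn/|\Omega|))$. Here $\nu(P(\cdot))$ is a compactly supported step function with at most six discontinuities. Hence the sum differs from the corresponding integral by $O(1)$.

Statement (3) follows by comparison with the form $c\|hDu\|^2-C\|u\|^2$. ∎

## 3. Weyl's law with a uniform remainder

**Theorem 3.1.** *Under Assumption 2.1,*
$$|\mathcal R(\xi,E)|\le C|\xi|^{6/7}\qquad\text{for } |\xi|\ge1,\quad 0\le E\le E_I .$$
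*The constant depends only on $\delta_0$, $Z_I$, and the supremum and total variation of the coefficients.*

*Proof.* By Lemma 2.2 we may assume that $h$ is small. Given a small $\delta>0$, divide $[Z_I,0]$ into $O(1/\delta)$ intervals $\Omega$, in the interior of which the coefficients oscillate by at most $\delta$. Choose an interior point $Z_\Omega$ and put
$$P_\pm(\zeta)=P(Z_\Omega,\zeta)\pm C\delta(1+\zeta^2).$$
On $\Omega$, both the quadratic form and its symbol lie between the constant ones given by $P_-$ and $P_+$. Lemma 2.2(2) yields
$$|\mathcal R_\Omega|\le C+\frac{|\Omega|}{2\pi h}\int\big(\nu(P_-)-\nu(P_+)\big)\,d\zeta .$$

Where the integrand is nonzero, $\zeta$ is bounded and $P(Z_\Omega,\zeta)$ has an eigenvalue of size $O(\delta)$. So $|\det P(Z_\Omega,\zeta)|\le C\delta$ there. This determinant is a sextic in $\zeta$ with leading coefficient $\det T\ge c$. Hence $\zeta$ lies within $C\delta^{1/6}$ of one of its six roots.

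Summing over the intervals gives $|\mathcal R|\le C(\delta^{-1}+\delta^{1/6}h^{-1})$. We take $\delta=h^{6/7}$. ∎

**Remark 3.2.** At $E=E_I$ the theorem gives the total number of modes below the essential spectrum.

## 4. Stroh formalism and rotation numbers

### 4.1. The first-order system

Let $J$ be a real symmetric invertible $d\times d$ matrix with $p$ positive and $q$ negative eigenvalues. Write $[y,y']=\langle Jy,y'\rangle$. We call $X$ *$J$-symmetric* if $X$ is real and $JX$ is symmetric. Such an $X$ is *regular* if $J$ is definite on $\ker(X-\zeta)$ for every real eigenvalue $\zeta$. The real eigenvalues of a regular matrix are semisimple. We define
$$v(X)=\sum_{\zeta\in\mathbb R}\zeta\,\sigma(\zeta),$$
where $\sigma(\zeta)$ is the signature of $J$ on the generalized eigenspace of $\zeta$.

With the traction $\phi=ThDu+R^Tu$ and $y=(u,\phi)$, the eigenvalue equation becomes
$$\partial_Zy=\frac ihXy,\qquad X=\begin{pmatrix}-T^{-1}R^T&T^{-1}\\ RT^{-1}R^T-Q+E\rho&-RT^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.\tag{4.1}$$
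The Stroh matrix $X$ is $J$-symmetric. For real $\zeta$ and $y=(a,\phi)$, completing the square gives
$$[(X-\zeta)y,y]=\big|T^{-1/2}\big(\phi-(T\zeta+R^T)a\big)\big|^2-\langle P(\zeta)a,a\rangle .\tag{4.2}$$
The eigenvectors of $X$ are the vectors $y=(a,(T\zeta+R^T)a)$ with $P(\zeta)a=0$. Differentiating (4.2) at such a vector, we find
$$[y,y]=\langle\partial_\zeta P\,a,a\rangle,\qquad[\dot Xy,y]=-\langle\dot Pa,a\rangle ,\tag{4.3}$$
where the dot denotes any variation of the coefficients or of $E$.

**Lemma 4.1.** $\int\nu(P(\zeta))\,d\zeta=v(X)$.

*Proof.* If $\zeta$ is not an eigenvalue, (4.2) shows that $J(X-\zeta)$ has signature $2\nu(P(\zeta))$. On the generalized eigenspace of a real eigenvalue $\zeta'$, shrink the nilpotent part of $X$ to zero. This deforms the form, through nondegenerate forms, into $(\zeta'-\zeta)J$.

The nonreal eigenvalues contribute signature zero, both to this form and to $J$, because those in the upper half plane give a neutral subspace of half the dimension. Thus $2\nu(P(\zeta))=\sum\sigma(\zeta')\operatorname{sgn}(\zeta'-\zeta)$ and $\sum\sigma(\zeta')=0$. Now integrate. ∎

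### 4.2. Rotation numbers

Choose a real basis in which $J=\operatorname{diag}(I_p,-I_q)$. Let $g(t)$ be a continuous path of $J$-unitary matrices, so that $g^*Jg=J$, with blocks $g_{ij}$. The diagonal blocks are invertible. For $i\ne j$, the matrices $g_{ii}^{-1}g_{ij}$ and $g_{ji}g_{ii}^{-1}$ have norm less than $1$. Moreover, $\det g=\det g_{22}/\overline{\det g_{11}}$. With $\Delta$ denoting the increment along the path, we set
$$\mu(g)=\Delta\arg\det g_{11}-\Delta\arg\det g_{22}=2\Delta\arg\det g_{11}-\Delta\arg\det g .$$

We repeatedly use that $|\Delta\arg\det(I+A)|\le d\pi$ along a path with $\|A\|<1$. Since $(gg')_{11}=g_{11}(I+g_{11}^{-1}g_{12}\,g'_{21}g_{11}'^{-1})g'_{11}$, and likewise for the other block,
$$\mu(gg')=\mu(g)+\mu(g')+O(1),\qquad \mu(g)=0\ \text{ if $g$ is real or constant.}\tag{4.4}$$
The error depends only on $d$. So the rotation number of a propagator is additive over adjacent intervals up to $O(1)$. It also changes by only $O(1)$ under any real $J$-unitary change of frame, however large.

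The next lemma is the classical oscillation theorem in the form we need; compare [2, 20].

**Lemma 4.2.** *If $g$ is the propagator of (4.1) on $\Omega$, then $2\pi N_\Omega=\mu(g)+O(1)$, with an absolute constant.*

*Proof.* We use the coordinates $y_\pm=(u\pm\phi)/\sqrt2$. The solutions with $u=0$ at the left end of $\Omega$ are spanned by the columns of the matrix $Y$ with blocks $Y_+=g_{11}-g_{12}$ and $Y_-=g_{21}-g_{22}$. The matrix $\mathcal U(Z,E)=-Y_+Y_-^{-1}$ is unitary and equals $I$ at the left end. The dimension of $\ker(\mathcal U-I)$ is the multiplicity of $E$ as a Dirichlet eigenvalue on the interval ending at $Z$. Also, $\Delta_Z\arg\det\mathcal U=\mu(g)+O(1)$.

Let $\mathbf u$ be the displacement part of $Y$. From (4.1), $\partial_Z(Y^*J\partial_EY)=\frac ih\rho\,\mathbf u^*\mathbf u$. At the right end, therefore,
$$-iY_-^*\,\mathcal U^*\partial_E\mathcal U\,Y_-=\frac1h\int_\Omega\rho\,\mathbf u^*\mathbf u\,dZ>0 .$$
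So the eigenvalues of $\mathcal U$ turn counterclockwise as the energy increases. The increment of $\arg\det\mathcal U$ from energy $-1$ to $E$ is thus $2\pi N_\Omega+O(1)$.

At energy $-1$ no subinterval has a Dirichlet eigenvalue, so $\Delta_Z\arg\det\mathcal U=O(1)$ there. The total increment around the rectangle $\Omega\times[-1,E]$ is zero, which proves the claim. ∎

**Lemma 4.3.** *Let $\mathbb C^d=F_+\oplus F_-$, where $\dim F_+=p$ and $J\ge0$ on $F_+$. Fix Hilbert norms on $F_\pm$. Suppose that the propagator $g$ of $\dot y=(\mathcal F+K)y$ is $J$-unitary, and that*
$$\mathcal F=\mathcal F_+\oplus\mathcal F_-,\qquad\operatorname{Re}\mathcal F_+\ge0\ge\operatorname{Re}\mathcal F_- .$$
*Then*
$$\Big|\mu(g)-\int\operatorname{Im}(\operatorname{tr}\mathcal F_+-\operatorname{tr}\mathcal F_-)\,dt\Big|\le C\Big(1+\int\|K\|\,dt\Big),$$
*where $C$ depends only on $J$, the splitting and the norms.*

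*Proof.* By subdivision and (4.4), we may assume that $\int\|K\|$ is smaller than a constant of our choice. Write $g(t)f=(M(t)f,\,W(t)M(t)f)\in F_+\oplus F_-$ for $f\in F_+$. Then $W$ vanishes initially, and
$$\dot W=\mathcal F_-W-W\mathcal F_++K_{-+}+K_{--}W-WK_{++}-WK_{+-}W .$$
The first two terms generate contractions, so $\|W\|\le\int\|K\|(1+\|W\|)^2$. Hence $W$ exists throughout and stays small. Since $\dot M=(\mathcal F_++K_{++}+K_{+-}W)M$,
$$\Delta\arg\det M=\int\operatorname{Im}\operatorname{tr}\mathcal F_+\,dt+O(1).$$

In the basis where $J$ is diagonal, $F_+$ is the graph of a contraction $\Gamma$ over $\mathbb C^p$. Taking the first $p$ coordinates gives $g_{11}+g_{12}\Gamma=(I+O(\|W\|))M$. Therefore $\Delta\arg\det g_{11}=\Delta\arg\det M+O(1)$. Finally, $\Delta\arg\det g=\int\operatorname{Im}\operatorname{tr}(\mathcal F+K)\,dt$. The second formula for $\mu$ gives the result. ∎

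## 5. Characterization of the critical energies

Fix $\hat\xi$. Let $A(t)=(c_{ijkl}(t),\rho(t))$ be a Lipschitz path of admissible coefficients on a compact interval. Derivatives at the endpoints are one-sided.

**Definition 5.1.** A point $t$ is a *turning point* at energy $E$ if $X(t)$ is not regular. The energy $E$ is *noncritical* for the path if the following holds at every turning point: $A$ is differentiable, and for every real root $\zeta$ of $\det P$ there is $\beta\in\mathbb R$ such that $\dot P+\beta\,\partial_\zeta P$ is definite on $\ker P$.

The next result is a Sard theorem. Stratification is used for a similar purpose in [5].

**Theorem 5.1.** *The critical energies of a Lipschitz path form a null set. If the path is real analytic on the closed interval, each bounded interval contains only finitely many of them.*

*Proof.* Let $\mathcal W$ be the semialgebraic set of all $(A,E,\zeta,\gamma)$, with $A$ admissible and $\gamma$ a real symmetric $3\times3$ matrix, such that
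$$\gamma\ge0,\qquad\operatorname{tr}\gamma=1,\qquad P\gamma=0,\qquad\operatorname{tr}(\gamma\,\partial_\zeta P)=0 .$$
We claim that if $E$ is critical, then there is a point $(A(t),E,\zeta,\gamma)\in\mathcal W$ at which
$$A\text{ is not differentiable at }t,\quad\text{or}\quad\operatorname{tr}(\gamma\dot P)=0 .\tag{5.1}$$
At a turning point, (4.3) provides a root $\zeta$ and a matrix $\gamma$ with the required properties. This settles the case in which $A$ is not differentiable there. If it is differentiable, consider the pairs $(\operatorname{tr}\gamma\dot P,\operatorname{tr}\gamma\partial_\zeta P)$, with $\gamma\ge0$ of trace one and $P\gamma=0$. They form a compact convex set in the plane. If this set missed the origin, a separating line would give a definite combination on $\ker P$. After a small perturbation, its coefficient of $\dot P$ would be nonzero. This proves the claim.

Decompose $\mathcal W$ into finitely many $C^1$ cells, as in Appendix A.3. On a cell, differentiating $P\gamma=0$ and multiplying by $\gamma$ on the left gives $\gamma\,dP\,\gamma=0$. Hence $\operatorname{tr}(\gamma\,dP)=0$, that is,
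$$\rho\,dE=\operatorname{tr}(\gamma\,d_AP).\tag{5.2}$$
The cell projects submersively, with connected fibres, onto a submanifold $\mathcal S$ of the space of coefficients. By (5.2), $E=e(A)$ on the cell for some $e\in C^1(\mathcal S)$. Cover $\mathcal S$ by countably many open sets on which $e$ has a $C^1$ extension $\tilde e$. Each function $\tilde e\circ A$ is locally Lipschitz.

Let $t$ be a nonisolated point of $A^{-1}(\mathcal S)$ at which $A$ is differentiable. Then $\dot A(t)$ is tangent to $\mathcal S$. By (5.2), $(\tilde e\circ A)'(t)=\rho^{-1}\operatorname{tr}(\gamma\dot P)$ for every point of the cell above $A(t)$.

So an energy satisfying (5.1) is a value of one of the functions $\tilde e\circ A$, taken either on a fixed null set or at a zero of its derivative. For a locally Lipschitz function of one variable, such values form a null set.

For an analytic path, the critical energies in a compact interval are the projection of a compact semianalytic set. This projection is subanalytic and null, hence finite. ∎

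## 6. Semiclassical analysis of turning points

In this section $X(t)$, $0\le t\le1$, is any Lipschitz family of $J$-symmetric $d\times d$ matrices, and $0\le w(t)\le1$ is measurable. Let $g$ be the propagator of $\dot y=\frac ihwXy$ on an interval $\Omega$. We study, as $h\to0$, the quantity
$$\mathcal D(\Omega)=\mu(g)-\frac1h\int_\Omega w\,v(X)\,dt .$$
By (4.4), it is additive up to $O(1)$.

### 6.1. Regular points

A regular matrix $X^0$ determines a splitting for Lemma 4.3. We put into $F_+$ the generalized eigenspaces with $\operatorname{Im}\zeta<0$ and the real eigenspaces on which $J>0$. The others form $F_-$. Then $\dim F_+=p$ and $J\ge0$ on $F_+$. On the real eigenspaces we use the norm $|[y,y]|^{1/2}$. On the others we choose a Hilbert norm in which $\operatorname{Im}X^0$ is definite, by rescaling a Jordan basis.

Suppose that $X$ is $J$-symmetric, is close to $X^0$, and preserves all these spaces. For $s\in\mathbb R$ and $\lambda\ge0$, the matrix $\mathcal F=i(s+\lambda X)$ satisfies the sign conditions of Lemma 4.3. Its real part is zero on the real blocks, and is definite, of size at least $c\lambda$, on the nonreal ones. Conjugate blocks have conjugate traces, so
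$$\operatorname{Im}(\operatorname{tr}\mathcal F_+-\operatorname{tr}\mathcal F_-)=v(s+\lambda X).\tag{6.1}$$

**Proposition 6.1.** *If $X(0)$ is regular, then $\mathcal D([0,t_0])=O(1)$ for every sufficiently small $t_0$.*

*Proof.* Apply Appendix A.2 to the Riesz projections of $X(t)$ around the distinct eigenvalues of $X(0)$. We obtain a real $J$-unitary frame $U_0(t)$, analytic in $X(t)$, such that $U_0(0)=I$ and $U_0^{-1}XU_0$ preserves the generalized eigenspaces of $X(0)$. Now use (4.4), (6.1) and Lemma 4.3, with $\mathcal F=\frac ihwU_0^{-1}XU_0$ and the bounded term $K=-U_0^{-1}\dot U_0$. ∎

### 6.2. Noncritical turning points

**Theorem 6.2.** *Suppose that $X$ is differentiable at $0$. Suppose also that for each real eigenvalue $\zeta_0$ of $X(0)$ there is $\beta\in\mathbb R$ such that $J(\dot X(0)-\beta)$ is definite on $\ker(X(0)-\zeta_0)$. Then the following hold for every sufficiently small $t_0$.*

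1. *$\mathcal D([0,t_0])=O(\log(1/h))$.*
2. *If $w\equiv1$ and $\dot X$ has a nondecreasing modulus of continuity $\omega$, then*
$$\mathcal D([0,t_0])=O\big(1+\omega(h^{1/4})\log(1/h)\big).$$

*Proof.* **Step 1: separation of the eigenvalues of $X(0)$.** We pass to the frame $U_0$ of Proposition 6.1, whose construction did not use regularity. The nonreal blocks are treated as in that proposition and are not changed further. The block of a real eigenvalue $\zeta_0$ has the form
$$\zeta_0+\beta t+\mathcal N+tB(t),$$
where $\mathcal N$ is nilpotent, $B$ is continuous at $0$, and $B$ and $t\dot B$ are bounded.

The change of frame adds the commutator $X(0)\dot U_0(0)-\dot U_0(0)X(0)$ to $\dot X(0)$. Its form vanishes on each real eigenspace. Hence $JB(0)$ is definite on $\ker\mathcal N$.

We describe the remaining transformations on one real block, and perform them on all real blocks simultaneously. The blocks are coupled only by the bounded term $-U_0^{-1}\dot U_0$.

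**Step 2: shearing.** By Appendix A.1, the block is $\bigoplus_m\mathbb R^m\otimes\mathbb R^{n_m}$, with
$$\mathcal N(e_j\otimes f)=e_{j-1}\otimes f,\qquad[e_j\otimes f,e_{j'}\otimes f']=\delta_{j+j',m+1}\langle\sigma_mf,f'\rangle .$$
Here $e_0=0$, the matrix $\sigma_m$ is diagonal with entries $\pm1$, and different summands are $J$-orthogonal.

Put $\tau_k=h^{k/(k+1)}$. With a large constant $L$, to be fixed in Step 6, we divide $[0,t_0]$ into the zones
$$\Omega_0=[L\tau_1,t_0],\qquad\Omega_k=[L\tau_{k+1},L\tau_k]\quad(1\le k<d),\qquad\Omega_d=[0,L\tau_d].$$
In $\Omega_k$, we call the summand $m$ *active* if $m>k$ and *frozen* if $m\le k$. Set
$$\lambda_m=t^{1/m}\ \text{ (active)},\qquad\lambda_m=h/\tau_k=h^{1/(k+1)}\ \text{ (frozen)}.$$
Then $t/\lambda_m^m$ equals $1$ on active summands and is at most $L$ on frozen ones.

Let $\Lambda$, $G$ and $\Phi$ be the diagonal matrices that multiply $e_j\otimes f$, in the summand $m$, by
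$$\lambda_m,\qquad\lambda_m^{\,j-(m+1)/2},\qquad(t/\lambda_m^m)^{1/2}\lambda_m^{\,j-1},$$
respectively. The matrix $G$ is real and $J$-unitary. We have $G^{-1}\mathcal NG=\Lambda\mathcal N$ and $t^{1/2}G=\Lambda^{1/2}\Phi$. Therefore
$$\mathcal X:=G^{-1}(\mathcal N+tB)G=\Lambda^{1/2}\mathcal Y\Lambda^{1/2},\qquad\mathcal Y=\mathcal N+J^{-1}\Phi JB\Phi .$$
The matrices $\mathcal Y$ and $t\dot{\mathcal Y}$ are bounded. The matrix $tG^{-1}\dot G$ is constant and diagonal, and vanishes on frozen summands. Finally, $\|G^{\pm1}\|\le Ct^{-(d-1)/(2d)}$. So after conjugation by $G$, the coupling term of Step 1 is $O(t^{-1+1/d})$.

**Step 3: the limiting matrices.** Let $\mathcal Y_a(t)$ be the compression of $\mathcal Y$ to the active summands. For given $k$ it does not depend on $h$ or $L$, and it has a limit $\mathcal Y_a^0$ as $t\to0$. The form $J\mathcal Y_a^0$ is the direct sum of two forms:

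* the definite form $JB(0)$ on the vectors with $j=1$;
* the form $J\mathcal N$ on the vectors with $j\ge2$, which is nondegenerate and diagonal in $m$.

Hence the compression of $\mathcal Y_a^0$ to any set of active summands is invertible.

Let $\mathcal Y_m$ be the Schur complement of $\mathcal Y^0_a$ on the summand $m$ with respect to the summands $m'>m$. It is $J$-symmetric, and
$$\mathcal Y_m(e_1\otimes f)=e_m\otimes\sigma_mb_mf,\qquad\mathcal Y_m(e_j\otimes f)=e_{j-1}\otimes f\quad(j\ge2).$$
The matrix $b_m$ is a Schur complement of a definite matrix, so it is definite. Consequently $\sigma_mb_m$ is diagonalizable with real nonzero eigenvalues.

The eigenvectors of $\mathcal Y_m$ are $y=\sum_j\zeta^{j-1}e_j\otimes f$, where $\sigma_mb_mf=\zeta^mf$. For real $\zeta$ we have $[y,y]=m\zeta^{-1}\langle b_mf,f\rangle$. Thus *$\mathcal Y_m$ is invertible, diagonalizable and regular.*

**Step 4: separation of scales.** We group the summands into *levels*. The frozen summands together form the lowest level, and each active summand is a level of its own. The scales $\lambda_\ell$ increase with the level. Let $\kappa$ be the vector of square roots of the ratios $\lambda_\ell/\lambda_{\ell+1}$ of consecutive scales. For some $\epsilon>0$ depending only on $d$,
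$$|\kappa|+|t\dot\kappa|\le Ct^\epsilon .\tag{6.2}$$
For two active levels this is clear. For the frozen level, $t\ge\tau_{k+1}$ gives $h/t\le t^{1/(k+1)}$, and the ratio is at most $(h/t)^{1/(k+1)}$.

For a level $\ell$, put $\Theta=\min(1,\lambda_\ell\Lambda^{-1})^{1/2}$ and $\Theta'=\min(1,\lambda_\ell^{-1}\Lambda)^{1/2}$. The diagonal entries of these matrices are monomials in $\kappa$, and
$$\lambda_\ell(\lambda_\ell\zeta-\mathcal X)^{-1}=\Theta\,\big(\zeta\Theta^2-\Theta'\mathcal Y\Theta'\big)^{-1}\Theta .\tag{6.3}$$
We regard $\kappa$ and $\mathcal Y$ as independent variables, with $\kappa$ small, $\mathcal Y$ bounded, and $\mathcal Y_a$ close to $\mathcal Y_a^0$. The actual values satisfy these conditions. In $\Omega_0$ there is no frozen level, and it suffices to take $t_0$ small, independently of $L$. In the other zones $t\to0$ as $h\to0$.

Let $\mathcal Y^{[\ell]}$ be the Schur complement of $\mathcal Y$ at level $\ell$ with respect to the higher levels. At $\kappa=0$, the matrix inverted in (6.3) is invertible whenever $\zeta\neq0$ and $\zeta\notin\operatorname{spec}\mathcal Y^{[\ell]}$. The right side of (6.3) is then block diagonal. It equals $\zeta^{-1}$ on the lower levels, $(\zeta-\mathcal Y^{[\ell]})^{-1}$ on level $\ell$, and $0$ on the higher levels.

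For an active level $m$, integrate (6.3) around a small circle about each eigenvalue $\zeta_\alpha\ne0$ of $\mathcal Y_m$. For the frozen level, integrate around one large circle. We obtain Riesz projections $\Pi_\alpha(\kappa,\mathcal Y)$ of $\mathcal X$ for disjoint discs, and they are analytic up to $\kappa=0$.

At $\kappa=0$ each projection acts within one level and depends only on $\mathcal Y_a$. The frozen one is then the coordinate projection. If in addition $\mathcal Y_a=\mathcal Y_a^0$, the others are the eigenprojections of the matrices $\mathcal Y_m$. Call these limiting projections $\Pi_\alpha^0$. Their ranks add up to the dimension of the block, so $\sum\Pi_\alpha=I$.

Appendix A.2 now gives a real $J$-unitary matrix $U(\kappa,\mathcal Y)$, analytic in its arguments, with $\Pi_\alpha U=U\Pi_\alpha^0$. Integrating $\zeta$ times (6.3) over the same circles, we find
$$U^{-1}\mathcal XU=\bigoplus_\alpha\lambda_\alpha X_\alpha ,$$
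where $\lambda_\alpha$ is the scale of the level of $\alpha$. The matrices $X_\alpha$ are analytic in $(\kappa,\mathcal Y)$, so $X_\alpha$ and $t\dot X_\alpha$ are bounded. On active levels, $X_\alpha$ is close to $\zeta_\alpha I$.

The matrix $U_*(t)=U(0,\mathcal Y(t))$ depends only on $\mathcal Y_a(t)$. It preserves the levels and is the identity on the frozen one. By (6.2), $U-U_*$ and $t(\dot U-\dot U_*)$ are $O(t^\epsilon)$. In the real frame $U_0GU$ the equation therefore reads, after decreasing $\epsilon$,
$$\dot y=\Big(\mathcal F+\frac{K^0}t+O(t^{\epsilon-1})\Big)y,\tag{6.4}$$
where, on the block under consideration,
$$\mathcal F=\frac ihw\Big(\zeta_0+\beta t+\bigoplus_\alpha\lambda_\alpha X_\alpha\Big),\qquad K^0=-U_*^{-1}(tG^{-1}\dot G)U_*-tU_*^{-1}\dot U_* .$$
The matrix $K^0$ is real, and $JK^0$ is antisymmetric. It preserves the levels, vanishes on the frozen level, and is bounded independently of $h$ and $L$. By (4.4), the change of frame alters $\mu$ by $O(1)$. It does not alter $v$.

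**Step 5: proof of (1).** The construction for $k=0$ is valid on all of $(0,t_0]$. Use it on $[h,t_0]$, and split each level as in Section 6.1 with $X^0=\mathcal Y_m$. Lemma 4.3 and (6.1) give
$$|\mathcal D([h,t_0])|\le C\Big(1+\int_h^{t_0}\frac{dt}t\Big).$$
On $[0,h]$, Lemma 4.3 with $\mathcal F=0$, applied to the original equation, gives $\mathcal D=O(1)$.

**Step 6: proof of (2).** It suffices to estimate $\mathcal D(\Omega_k)$ for each $k$. On the frozen level, we move $\frac ih\lambda_\alpha X_\alpha$ from $\mathcal F$ into the error term. Its integral over $\Omega_k$ is $O(1)$, because $\lambda_\alpha/h=1/\tau_k$ and $|\Omega_k|\le L\tau_k$. The same bound holds for its contribution to $\frac1h\int v$. What remains of $\mathcal F$ on this level is scalar. We split the level into $J$-orthogonal positive and negative subspaces, and (6.1) holds for the scalar part. This already settles $k=d$.

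Let $k<d$ and $\tau=\tau_{k+1}$. On active levels,
$$\lambda_m/h\ge1/\tau\ge L/t .\tag{6.5}$$
Write $K^0=K^{\rm d}+K^{\rm o}$, where $K^{\rm d}=\sum\Pi_\alpha^0K^0\Pi_\alpha^0$. Both parts are real, and become antisymmetric on multiplication by $J$.

*The diagonal part.* Since $J\Pi_\alpha^0$ is symmetric and $JK^0$ is antisymmetric, transposition gives $\operatorname{tr}(\Pi_\alpha^0K^0)=0$ for every $\alpha$. On a real block, $K^{\rm d}$ is skew-adjoint in the chosen norm. On a nonreal block, (6.5) shows that $\operatorname{Re}\mathcal F$ dominates $K^{\rm d}/t$ once $L$ is large. Hence $\mathcal F+K^{\rm d}/t$ satisfies the sign conditions of Lemma 4.3, and its blocks have the same traces as those of $\mathcal F$.

*The off-diagonal part.* The function $t\dot B$ is the derivative of the block in Step 1, minus $\beta+B$. From the formulas for $\mathcal Y_a$ and $K^0$ it follows that
$$\|K^0(t)-K^0(t')\|\le C\big(\omega(t-t')+(t-t')/t\big),\qquad t/2\le t'\le t .$$
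Put $r(t)=(\tau t)^{1/2}$. For $L\ge4$ we have $r\le\min(t/2,h^{1/4})$. Let $K^\sharp(t)$ be the mean of $K^{\rm o}$ over $[t-r(t),t]$. Then
$$\|K^{\rm o}-K^\sharp\|\le C\big(\omega(h^{1/4})+(\tau/t)^{1/2}\big),\qquad\|\dot K^\sharp\|\le C/r .$$

Within an active level, the spectra of the $X_\alpha$ are uniformly separated. So there is a unique $S$, acting within the active levels and having zero diagonal blocks, such that
$$\mathcal FS-S\mathcal F=-K^\sharp/t .$$
By (6.5), $\|S\|\le C\tau/t$ and $\|\dot S\|\le C\tau^{1/2}t^{-3/2}$. The constant in the first bound does not depend on $L$. The matrix $-J^{-1}S^*J$ solves the same equation, so it equals $S$. Thus $e^S$ is $J$-unitary. For large $L$ it stays close to $I$, so $\mu(e^S)=O(1)$.

Substitute $y=e^S\hat y$ in (6.4). Since
$$e^{-S}\mathcal Fe^S=\mathcal F-K^\sharp/t+O(\|S\|/t),$$
the new generator is $\mathcal F+K^{\rm d}/t+\hat K$. Apart from the frozen term estimated above,
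$$\|\hat K\|\le C\big(t^{\epsilon-1}+\tau^{1/2}t^{-3/2}+\omega(h^{1/4})\,t^{-1}\big).$$
As $t\ge\tau\ge h$ on $\Omega_k$, the integral of this bound is $O(1+\omega(h^{1/4})\log(1/h))$. Lemma 4.3, (4.4) and (6.1) complete the proof. ∎

## 7. Weyl's laws with sharp remainders

**Theorem 7.1.** *Let Assumption 2.1 hold, fix $\hat\xi$, and let $|\xi|\to\infty$.*

1. *For almost every $E\in[0,E_I]$,*
$$N(\xi,E)=\frac{|\xi|}{2\pi}V(\hat\xi,E)+O(\log|\xi|).$$
*If the coefficients are Lipschitz on $[Z_I,0]$, this holds at every noncritical $E\le E_I$.*

2. *Suppose that $[Z_I,0]$ consists of finitely many layers. Suppose that in each layer the coefficients are $C^1$ up to the boundary, and that their derivatives have modulus of continuity $\omega$. If $E\le E_I$ is noncritical in every layer, then*
$$N(\xi,E)=\frac{|\xi|}{2\pi}V(\hat\xi,E)+O\big(1+\omega(|\xi|^{-1/4})\log|\xi|\big).$$
*This applies to almost every $E\in[0,E_I]$, and to all but finitely many if the coefficients are real analytic on each closed layer. In particular, the remainder is $O(1)$ when $\omega(r)=O(1/|\log r|)$.*

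*Proof.* For (1), fill in the jumps of the graph of $Z\mapsto(c_{ijkl},\rho)$ by straight segments. The resulting curve is rectifiable. It consists of admissible coefficients, since these form a convex set. Parametrize it by arc length as $(Z(t),A(t))$. Then $A$ is Lipschitz, $w=\dot Z$ lies in $[0,1]$, and (4.1) becomes $\dot y=\frac ihwXy$. In the Lipschitz case we simply take $t=Z$. By Lemmas 2.2, 4.1 and 4.2,
$$2\pi\mathcal R=\mathcal D+O(1),$$
where $\mathcal D$ is taken over the whole parameter interval.

Let $E$ be noncritical for $A$. By Theorem 5.1, this excludes only a null set. At a turning point, (4.3) shows that the hypothesis of Theorem 6.2 holds. At any other point, Proposition 6.1 applies. Both results also hold to the left of a point $t_*$. To see this, apply them to $-X(t_*-t)$, which changes the sign of $\mathcal D$ up to $O(1)$.

By compactness, the parameter interval has a finite partition, independent of $h$, such that each piece is covered by one of these results, applied at one of its endpoints. Adding the estimates proves (1).

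For (2), cut at the interfaces using Lemma 2.2, and argue on each layer with $t=Z$ and $w=1$. The derivative of the Stroh matrix has modulus of continuity $O(\omega(r)+r)$. So Theorem 6.2(2) gives the asserted bound for $\mathcal R_\Omega$ on each layer $\Omega$. The statements about exceptional energies follow from Theorem 5.1. ∎

**Remark 7.2.** The constants in Theorem 7.1 depend on $E$ and $\hat\xi$; we claim uniformity only in Theorem 3.1.

## 8. Optimality of the estimates

In both examples $\rho=1$ and $\hat\xi=e_1$. We use Voigt notation for the stiffness.

### 8.1. Love waves

The first example is a resonance construction in the spirit of von Neumann and Wigner [22].

**Theorem 8.1.** *Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$. Let $h_1>0$ be small and $0<h_{j+1}\le h_j^8$. There are an orthotropic medium, whose coefficients are $C^1$ on $[Z_I,0]$ with derivatives of modulus $O(\omega)$, and a noncritical $E<E_I$, such that*
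$$\mathcal R(e_1/h_j,E)=\frac1{48\pi}\,\omega(h_j)\log\frac1{h_j}+O(1).$$

*Proof.* Take a diagonal Voigt matrix with $c_{44}=1$. Let all its other entries except $c_{66}$ equal one large constant. The components $(u_1,u_3)$ then decouple from $u_2$, and their part of $P$ is positive. They contribute nothing to $\mathcal R_\Omega$. What remains is the Love operator $-h^2\partial_Z^2+c_{66}$.

We construct a function $f$ on $[0,1]$ with $|f|\le1/2$. From it we define
$$F(s)=\int_0^s\frac{f(s')}{s'}\,ds',\qquad k=s^{1/3}e^{F/3},\qquad x(s)=\int_0^s\frac{ds'}{k}.$$
Put $Z=x-x(1)$. Set $c_{66}=E-k^2$ for $x\ge0$ and $c_{66}=E-\frac23x$ for $-1\le x\le0$. Below this, keep $c_{66}$ constant. We choose $E>\max k^2$. Note that
$$\frac{d(k^2)}{dx}=\frac23e^F(1+f).\tag{8.1}$$

The Prüfer angle, defined by $\tan\theta=ku/(h\,\partial_xu)$, satisfies
$$\frac{d\theta}{ds}=\frac1h+\frac{1+f}{6s}\sin2\theta .\tag{8.2}$$
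On an interval of $s>0$, the Dirichlet count is $\Delta\theta/\pi+O(1)$ for any solution, by Sturm's theorems. The Weyl term is $\Delta s/(\pi h)$. So the remainder there is $\frac1\pi\int\frac{1+f}{6s}\sin2\theta\,ds+O(1)$. Also, (8.2) gives $1=h\theta'+O(h/s)$. Integration by parts then yields, for $n=2,4$,
$$\Big|\int\psi\,e^{in\theta}ds\Big|\le Ch\Big(\sup|\psi|+\int|\psi'|\,ds+\int\frac{|\psi|}s\,ds\Big).\tag{8.3}$$

Let $a_j=h_j^{3/4}$ and $\omega_j=\omega(h_j)$. Starting from $\theta_j(a_j)=0$, solve (8.2) with $h=h_j$ and with $f$ replaced by $\omega_j\sin2\theta_j$. Stop at the first point $b_j\ge h_j^{1/2}$ where $\theta_j\in\pi\mathbb Z$. Then $b_j\le2h_j^{1/2}$ and $b_{j+1}<h_j$. Define $f_j=\omega_j\sin2\theta_j$ on $[a_j,b_j]$ and $f_j=0$ elsewhere, and let $f=\sum f_j$.

We check the regularity. By concavity, $f_j$ has modulus $C\omega_j\min(1,r/h_j)\le C\omega(r)$. The supports are disjoint, so $f$ has modulus $O(\omega)$. By (8.3), the function $F_j(s)=\int_0^sf_j(s')\,ds'/s'$ is $O(\omega_jh_j^{1/4})$. Its derivative is $O(\omega_jh_j^{1/4}/h_j)$. Thus $F_j$ has modulus $O(h_j^{1/4}\omega)$, and $F=\sum F_j$ has modulus $O(\omega)$.

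Since $s$ is a Lipschitz function of $x$, (8.1) shows that $c_{66}$ has the required regularity. The only turning point is $x=0$, where $c_{66}'=-2/3$. So $E$ is noncritical.

Now take $h=h_j$. The region $x\le0$ contributes nothing. The region $s\le h$ has length $O(h^{2/3})$ in $x$, and $k=O(h^{1/3})$ on it, so it contributes $O(1)$. On $[h,a_j]$ we have $f=0$, and on $[b_j,1]$ we have $|f'|\le C/h_{j-1}$ for $j\geq2$. By (8.3), both intervals contribute $O(1)$. On $[a_j,b_j]$ we use $\theta_j$ and (8.3), and obtain
$$\frac1\pi\int_{a_j}^{b_j}\frac{\sin2\theta_j+\omega_j\sin^22\theta_j}{6s}\,ds=\frac{\omega_j}{12\pi}\log\frac{b_j}{a_j}+O(1).$$
Since $\log(b_j/a_j)=\frac14\log(1/h_j)+O(1)$, the theorem follows. ∎

If $\omega(r)|\log r|$ is unbounded as $r\to0$, the sequence $h_j$ can be chosen so that the remainder is unbounded. For $\omega(r)=|\log r|^{-a}$ with $0<a<1$, the rate $(\log|\xi|)^{1-a}$ in Theorem 7.1(2) is attained. Taking $\omega$ to decay slowly enough shows that, at noncritical energies of Lipschitz media, $\log|\xi|$ cannot be replaced by any prescribed function that is $o(\log|\xi|)$.

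### 8.2. Anisotropic case

**Theorem 8.2.** *There are a monoclinic medium, Lipschitz on $[Z_I,0]$, and an energy $E<E_I$, such that $\mathcal R(\xi,E)$ is not $O(|\xi|^a)$ along $\hat\xi=e_1$ for any $a<6/7$.*

*Proof.* Let $Z_I=-1$ and $E=1$. On $[-1,0]$ take
$$c_{11}=3,\qquad c_{33}=c_{55}=2,\qquad c_{22}=c_{44}=c_{36}=1,\qquad c_{66}=1+f(Z),$$
with $|f|\le1/4$ and all other independent entries zero. This tensor is strongly convex. For $Z<-1$ take twice the tensor with $f=0$. On $[-1,0]$ we have
$$P=\begin{pmatrix}2+2\zeta^2&0&2\zeta\\0&\zeta^2+f&\zeta\\2\zeta&\zeta&1+2\zeta^2\end{pmatrix},\qquad\det P=4\zeta^6+f\,(2+2\zeta^2+4\zeta^4).$$
For $f=0$ and $\zeta\neq0$ the leading minors are positive. The determinant then gives $P\ge c\min(\zeta^6,1)$. In particular, $E_I=2$.

First consider an interval $\Omega$ on which $f=\ell\,(1+2\cos(Z/\ell))$, with $\ell=c_1h^{6/7}$. Let $u\in H^1_0(\Omega)$, extended by zero. Split $u_2=u_{\rm lo}+u_{\rm hi}$, where $u_{\rm lo}$ contains the semiclassical frequencies $|\zeta|<h/(2\ell)$. Then $\int\cos(Z/\ell)|u_{\rm lo}|^2dZ=0$, and so
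$$\int f|u_2|^2dZ\ge\ell\big(\|u_{\rm lo}\|^2-4\|u_{\rm lo}\|\|u_{\rm hi}\|-\|u_{\rm hi}\|^2\big)\ge-5\ell\|u_{\rm hi}\|^2 .$$
The rest of the form is at least $c(h/2\ell)^6\|u_{\rm hi}\|^2$. This dominates if $c_1$ is small. Hence $N_\Omega=0$.

On the other hand, $f\le-\ell/2$ on a fixed fraction of each period. There $\det P<0$ for $|\zeta|\le c\ell^{1/6}$. If $\Omega$ contains a full period, we conclude that
$$\mathcal R_\Omega\le-c|\Omega|\,\ell^{1/6}h^{-1}=-c'|\Omega|\,h^{-6/7}.\tag{8.4}$$

For fixed $\ell$, the energy $1$ is noncritical on such an interval. There are no real roots where $f>0$, and the real roots are simple where $f<0$. At a zero of $f$, the only root is $\zeta=0$, the kernel is spanned by $e_2$, and $f'\ne0$. So the proof of Theorem 7.1(2) gives $\mathcal R_\Omega=O(1)$ as $h\to0$ with $\ell$ fixed.

We now define $f$ inductively, starting with $\eta_1=1/2$. Given $\eta_j$, choose $h_j\ll\eta_j$ and put $\ell_j=c_1h_j^{6/7}$. Use the profile above with $\ell=\ell_j$ on an interval $\Omega_j\subset(-2\eta_j,-\eta_j)$ that has length at least $\eta_j/2$ and ends at zeros of the profile. Then put $\eta_{j+1}=h_j/2$. Outside the intervals $\Omega_j$, set $f=0$. The function $f$ has Lipschitz constant $2$.

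At $h=h_j$, the earlier intervals and the gaps between them contribute at most a constant $C_j$, which is determined before $h_j$ is chosen. All later intervals lie in $[-h_j,0]$, which contributes $O(1)$ by Lemma 2.2(3). By (8.4),
$$|\mathcal R(e_1/h_j,1)|\ge c\,\eta_jh_j^{-6/7}-C_j .$$
If $h_j$ is chosen small enough, this exceeds $h_j^{-6/7+1/j}$. ∎

**Remark 8.3.** These examples concern a single energy. We have not determined whether the logarithm in Theorem 7.1(1) can be needed on a set of energies of positive measure. Nor have we determined the best uniform exponent for $C^\infty$ media.

## Appendix A. Matrices and semialgebraic sets

**A.1. Canonical form** [13, Chapters 5 and 6]. Let $\mathcal N$ be nilpotent and $J$-symmetric. There is a real basis in which $\mathcal N$ is a direct sum of Jordan blocks and $J$ is block diagonal with the same block sizes. Each block of $J$ is plus or minus the matrix with ones on the antidiagonal and zeros elsewhere.

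**A.2. Real frames** (compare [16, Section I.4.6]). Let $(\Pi_\alpha^0)$ and $(\Pi_\alpha)$ be two sufficiently close complete families of mutually annihilating projections. Suppose that $\Pi^TJ=J\Pi$ for each member, and that complex conjugation permutes both families in the same way. Put
$$W=\sum\Pi_\alpha\Pi_\alpha^0,\qquad W^\dagger=J^{-1}W^TJ=\sum\Pi_\alpha^0\Pi_\alpha,\qquad U=W(W^\dagger W)^{-1/2},$$
with the square root defined by its power series at $I$. The matrix $W$ is real, and $W^\dagger W$ commutes with every $\Pi_\alpha^0$. Hence $U$ is real, $U^TJU=J$, and $\Pi_\alpha U=U\Pi_\alpha^0$. The matrix $U$ depends analytically on the projections, and equals $I$ when the two families agree.

**A.3. Cells.** A semialgebraic subset of $\mathbb R^n\times\mathbb R^{n'}$ is a finite disjoint union of $C^1$ cells [11, Chapter 7]. Each cell is a $C^1$ submanifold. Its projection to $\mathbb R^n$ is a submersion onto a $C^1$ cell, with connected fibres. The projection to $\mathbb R$ of a compact semianalytic set is a finite union of points and intervals [4].
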